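# Quantum reference frames for translations and boosts: the least entropy of the relational state, and the role of mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averaging a system of particles over translations and Galilean boosts leaves the reduced state of its relative degrees of freedom. This state is in general mixed, even when the particles are prepared independently in pure states. We determine exactly how mixed it must be. If $N$ particles of masses $m_n$ in $d$ dimensions are prepared in the same arbitrary state, the entropy of the relational state is at least that of $d$ thermal modes with symplectic eigenvalue $\sqrt{N\sum_n m_n^2}/\sum_n m_n$. No assumption of Gaussianity or finite energy is made. For different pure states we obtain a sharp bound in terms of the masses and the entropies of the position distributions. In both cases we find all minimizers, which are Gaussian. We also bound the entanglement of formation when the particles are prepared in mixed states.

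## I. Introduction

Positions and velocities are measured against material bodies. When such a body is treated quantum mechanically, its mass and its wave function both limit how well it can serve as a reference [1, 2]. One expression of this limit is noise: a system that is pure with respect to a laboratory is usually mixed with respect to one of its own particles.

Smith, Piani, and Mann [3] showed that the group average over translations and boosts amounts to discarding the center of mass, as had been proposed by Angelo *et al.* [4]. For pure states the noise is therefore the entanglement between the center of mass and the relational degrees of freedom. Asking how particles should be prepared in order to carry relational information, they computed this entanglement for two and three particles in Gaussian states. They observed that, for identical preparations, it is least when the masses agree. The formalism has since been developed in several directions [5–7]. To our knowledge, the least noise that a given set of masses allows, over all wave functions, has not been determined.

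Several results bear on this question. For Gaussian packets the entanglement disappears when the product of mass and squared width is the same for each particle [8]. The quantum Darmois–Skitovich theorem says that only Gaussian states factorize on both sides of a beam splitter, and it is stable under moment assumptions [9]. Quantum entropy power inequalities [10], including the recently proved entropy photon-number inequality [11], give the lower bound zero for pure inputs. The strongest general bound is that of Gao and Adesso [12], which extends Refs. [13, 14]: among finite-energy states with a given covariance matrix, the Gaussian one has the least entanglement of formation. However, the covariance matrix of a non-Gaussian product state is often that of a separable state, and the bound is then zero as well.

The purpose of this paper is to solve the problem for arbitrary states. Write $\mu_n=m_n/\sum_k m_k$ and

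$$g(\nu)=\frac{\nu+1}{2}\log\frac{\nu+1}{2}-\frac{\nu-1}{2}\log\frac{\nu-1}{2}.$$

We show that when all particles are prepared in the same state $\sigma$, the relational state $\rho_R$ obeys

$$\min_\sigma S(\rho_R)=d\,g(\nu_0),\qquad \nu_0^2=N\sum_n\mu_n^2 . \tag{1}$$

The proof measures the particle positions with increasing precision and follows the average entanglement until the state becomes Gaussian. Deforming a state into a Gaussian one is the strategy of Stam's proof of the entropy power inequality [15], and our use of estimation errors follows Verdú and Guo [16]. The measurement is the standard continuous position measurement [17], whose classical counterpart is Eldan's stochastic localization [18]. The new ingredient is the identity in Eq. (13), which controls the sign of the change in entanglement although the measurement is not local.

In Sec. II we recall the relational description and evaluate it on Gaussian states. In Sec. III we analyze the measurement and apply it to identically prepared particles, to differently prepared particles, and to mixed states. Sec. IV discusses the consequences. Two appendices contain the rate calculation and the cases of equality.

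## II. Relational descriptions

### A. The center of mass and relational partition

Consider $N\ge2$ distinguishable particles with positions $x_n\in\mathbb R^d$, and set $\hbar=1$. The coordinates

$$X=\sum_n\mu_nx_n,\qquad r_n=x_n-x_1\quad(n\ge2)$$

define a factorization $\mathcal H=\mathcal H_{CM}\otimes\mathcal H_R$. The twirl of a state $\rho$ over translations and boosts is proportional to $\mathbb I_{CM}\otimes\rho_R$, where $\rho_R=\operatorname{tr}_{CM}\rho$ [3].

For a pure state $\Psi$ we write $\mathcal E(\Psi)=S(\rho_R)=S(\rho_{CM})$ for the entanglement entropy, using natural logarithms. The entropy is concave and lower semicontinuous in trace norm [19]. It may be infinite, in which case our lower bounds hold trivially.

We call an operation *local* if it is a product with respect to $\mathcal H_{CM}\otimes\mathcal H_R$. Displacements of individual particles in position or momentum are local. So is a linear map $x_n\mapsto Lx_n$ common to all particles. For a real symmetric matrix $Q$ we have

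$$\sum_n\mu_n\,x_n^TQx_n=X^TQX+\sum_n\mu_n(x_n-X)^TQ(x_n-X), \tag{2}$$

and so multiplication by the phase $\exp(-i\sum_n\mu_nx_n^TQx_n)$ is local too.

### B. Gaussian states

For positive numbers $\lambda=(\lambda_1,\dots,\lambda_N)$, let

$$\gamma_\lambda(x)=\prod_n\Big(\frac{\lambda_n}{2\pi}\Big)^{d/4}e^{-\lambda_n|x_n|^2/4}. \tag{3}$$

In each Cartesian direction the center of mass has position variance $\sum_n\mu_n^2/\lambda_n$ and momentum variance $\sum_n\lambda_n/4$, with no correlation between the two. The entropy formula for Gaussian states [20] gives

$$\mathcal E(\gamma_\lambda)=d\,g(\nu_\lambda),\qquad \nu_\lambda^2=\Big(\sum_n\frac{\mu_n^2}{\lambda_n}\Big)\Big(\sum_n\lambda_n\Big). \tag{4}$$

Applying the local unitaries above, we find the same entanglement for every product of wave functions

$$\psi_n(x)\propto\exp\big[-x^T(\lambda_nG+i\mu_nQ)x+v_n\cdot x\big]. \tag{5}$$

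Here $G$ and $Q$ are real symmetric matrices, $G>0$, and $v_n\in\mathbb C^d$. These states will turn out to be the only minimizers.

## III. Position measurements and the relational description

### A. Unsharp position measurements

A measurement with precisions $\ell=(\ell_1,\dots,\ell_N)$ has outcomes $z\in\mathbb R^{Nd}$ and Kraus operators $\gamma_\ell(\hat x-z)$. The outcome $z_n$ is distributed as $x_n+\zeta_n/\sqrt{\ell_n}$, where the $\zeta_n$ are independent standard Gaussian vectors.

We denote the normalized state after the measurement by $\Psi_\ell$, and the average over outcomes by $\mathbb E$. Two successive measurements produce the same ensemble of states as a single one with the summed precisions. We fix $\lambda$ and $\epsilon>0$, and follow the path

$$\ell(\tau)=\epsilon\mu+\tau\lambda,\qquad\tau\ge0 .$$

Three properties of this path are needed.

*The initial measurement is local.* For $\ell=\epsilon\mu$, Eq. (2) applied to $x-z$ splits the measurement into one on $\mathcal H_{CM}$ and one on $\mathcal H_R$. A measurement on one side leaves the average state of the other side unchanged. Using concavity twice gives

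$$\mathbb E\,\mathcal E(\Psi_{\ell(0)})\le\mathcal E(\Psi). \tag{6}$$

After this step all exponential moments of position are finite, whatever $\Psi$ was.

*The variances are estimation errors.* For a vector of operators, let $\operatorname{Var}$ denote the sum of the variances of its components. The density $|\Psi_\ell|^2$ is the conditional density of $x$ given $z$. Since $z_n$ itself estimates $x_n$ with mean square error $d/\ell_n$, we have $\mathbb E\operatorname{Var}x_n\le d/\ell_n$.

For a product state, $\mathbb E\operatorname{Var}x_n=\mathcal M_n(\ell_n)$, the minimum mean square error of estimating $x_n$ from $z_n$. For every distribution of $x_n$,

$$s\,\mathcal M_n(s)\le d,\qquad \lim_{s\to0}s\,\mathcal M_n(s)=0. \tag{7}$$

To obtain the limit, put $Y=\sqrt s\,x_n+\zeta_n$, and estimate $\sqrt s\,x_n$ by $Y$ if $|Y|>K$ and by $0$ otherwise. The squared error is at most $(K+|\zeta_n|)^2$, and it tends almost surely to $|\zeta_n|^2\,\mathbf 1_{|\zeta_n|>K}$ as $s\to0$. Dominated convergence, followed by $K\to\infty$, gives the claim.

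*The final state is Gaussian.* For every normalized $\Psi$,

$$\liminf_{T\to\infty}\ \mathbb E\,\mathcal E(\Psi_{\ell(T)})\ge d\,g(\nu_\lambda). \tag{8}$$

To see this, compare the unnormalized conditional state $\Psi(x)\gamma_\ell(x-z)$ with $\Psi(z)\gamma_\ell(x-z)$. This gives

$$\mathbb E\Big[1-\big|\langle\Psi_\ell|\gamma_\ell(\cdot-z)\rangle\big|^2\Big]\le\int\mathrm dv\,\gamma_\ell(v)^2\,\|\Psi(\cdot+v)-\Psi\|^2 .$$

For $\ell=\ell(T)$ the right side tends to zero, because translations are continuous in $L_2$. A translation by $z$ and a common dilation by $\sqrt T$ are local, and they take $\gamma_{\ell(T)}(\cdot-z)$ to $\gamma_{\lambda+\epsilon\mu/T}$. Up to local unitaries, $\Psi_{\ell(T)}$ therefore converges in probability to $\gamma_\lambda$. Equation (8) follows because $\mathcal E$ is nonnegative and lower semicontinuous.

### B. The change in entanglement

#### 1. The rate of change

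Let $\Phi=\sum_js_j\,\alpha_j\otimes\beta_j$ be a Schmidt decomposition with all $s_j>0$. Let $O=A+B$ be the sum of an observable on the first factor and one on the second. Define

$$A_{jk}=\langle\alpha_j|A-\langle A\rangle|\alpha_k\rangle,\qquad B_{jk}=\langle\beta_k|B-\langle B\rangle|\beta_j\rangle,\qquad y_{jk}=\log\frac{s_j}{s_k}.$$

We abbreviate $[\![F]\!]=\sum_{jk}s_js_kF_{jk}$, with all operations inside the brackets taken entry by entry. Since $s_j^2+s_k^2=2s_js_k\cosh y_{jk}$,

$$\operatorname{Var}O=[\![\,\cosh y\,(|A|^2+|B|^2)+2\operatorname{Re}A\bar B\,]\!]+L_A+L_B. \tag{9}$$

Here $L_A=\|\Pi^\perp A\Phi\|^2$, where $\Pi^\perp$ projects onto the orthogonal complement of the $\alpha_j$, and $L_B$ is defined likewise. We also set

$$D(O)=[\![\,\kappa(y)\,(|A|^2+|B|^2+2\cosh y\operatorname{Re}A\bar B)\,]\!],\qquad\kappa(y)=\frac{y}{\sinh y}. \tag{10}$$

This sum converges absolutely, and $|D(O)|\le2(\operatorname{Var}A+\operatorname{Var}B)$.

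Now suppose that finitely many observables $O_i=A_i+B_i$ are each measured with precision $\tau$. Assume that all the $A_i$ and $B_i$ commute and have finite exponential moments in $\Phi$. We show in Appendix A that

$$\mathcal E(\Phi)=\mathbb E\,\mathcal E(\Phi_T)+\frac12\int_0^T\mathrm d\tau\ \mathbb E\sum_iD(O_i), \tag{11}$$

where $D$ is evaluated in the conditional state $\Phi_\tau$. Rates of this kind for monitored local operators appear in Ref. [21]. If $A=0$ or $B=0$ then $D(O)\ge0$, but in general $D(O)$ can have either sign.

#### 2. Comparison with the Gaussian state

Write $\nu=\nu_\lambda$ and $u_n=\sqrt{\lambda_n}\,x_n$, and for $e\in\mathbb R^N$ let $u(e)=\sum_ne_nu_n$. Measuring with precisions $\tau\lambda$ is the same as measuring every component of $u(e)$ with precision $\tau$, for $e$ in any orthonormal basis of $\mathbb R^N$. We choose a basis adapted to the partition.

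Let $a$ and $f$ be the unit vectors with positive entries $a_n\propto\mu_n/\sqrt{\lambda_n}$ and $f_n\propto\sqrt{\lambda_n}$. Then $u(a)$ is proportional to $X$, and $u(e)$ is relational whenever $e\perp f$. By Eq. (4), $a\cdot f=1/\nu$. Hence there is a unit vector $b\perp f$ such that

$$a=f/\nu+c\,b,\qquad c=a\cdot b=\sqrt{1-\nu^{-2}}.$$

Our basis consists of

$$e^\pm=\frac{a\pm b}{\sqrt{2(1\pm c)}}$$

and vectors $e^3,\dots,e^N$ orthogonal to $a$ and $b$. The latter are orthogonal to $f$, so they give relational observables. We write $u_\pm=u(e^\pm)$.

For $\nu>1$ define $y_0>0$ by $\cosh y_0=1/c$, and put

$$t=\kappa(y_0)=\sqrt{\nu^2-1}\,\operatorname{artanh}(1/\nu)<1. \tag{12}$$

For $\nu=1$ put $t=0$.

Fix one Cartesian direction, and let $A$ and $B$ be the corresponding components of $u(a)$ and $u(b)$. The weights $1/[2(1+c)]$ and $1/[2(1-c)]$ have sum $\nu^2$ and difference $-c\nu^2$. For this component, Eqs. (9) and (10) therefore give

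$$D(u_+)+D(u_-)=\nu^2[\![\,\kappa\,(|A|^2+|B|^2-2c\cosh y\operatorname{Re}A\bar B)\,]\!],$$

$$\operatorname{Var}u_+-\operatorname{Var}u_-=\nu^2[\![\,2\operatorname{Re}A\bar B-c\cosh y\,(|A|^2+|B|^2)\,]\!]-c\nu^2(L_A+L_B).$$

Subtracting $t$ times the second line from the first, we find

$$\begin{aligned}
&D(u_+)+D(u_-)-t\,(\operatorname{Var}u_+-\operatorname{Var}u_-)\\
&\quad=\frac{\nu^2}{2}[\![\,(\kappa-t)(1-c\cosh y)\,|A+B|^2\,]\!]\\
&\qquad+\frac{\nu^2}{2}[\![\,(\kappa+t)(1+c\cosh y)\,|A-B|^2\,]\!]+\nu^2c\,t\,(L_A+L_B).
\end{aligned} \tag{13}$$

Every term on the right is nonnegative. Only the first needs comment, and only for $c>0$. Both $\kappa(y)-t$ and $1-c\cosh y$ decrease with $|y|$, and both vanish at $|y|=y_0$, so they always have the same sign.

Let $\Theta\ge0$ be the sum, over Cartesian directions, of Eq. (13) and of the nonnegative terms $D(u(e^l))$ with $l\ge3$. We apply Eq. (11) to each outcome of the initial measurement, average, and use Eq. (6). The bound $\mathbb E\operatorname{Var}x_n\le d/\ell_n$ makes the integrals absolutely convergent. For every pure state, product or not, the result is

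$$\mathcal E(\Psi)\ge\mathbb E\,\mathcal E(\Psi_{\ell(T)})+\frac12\int_0^T\mathrm d\tau\ \mathbb E\big[t\,(\operatorname{Var}u_+-\operatorname{Var}u_-)+\Theta\big]. \tag{14}$$

A product of one-particle states remains a product under the measurement, so its variances add. Put $w_n=(e^+_n)^2-(e^-_n)^2$. Equation (14) then becomes

$$\mathcal E(\Psi)\ge\mathbb E\,\mathcal E(\Psi_{\ell(T)})+t\sum_nw_nJ_n+\frac12\int_0^T\mathrm d\tau\ \mathbb E\,\Theta, \tag{15}$$

$$J_n=\frac12\int_{\epsilon\mu_n}^{\epsilon\mu_n+T\lambda_n}\mathrm ds\,\mathcal M_n(s).$$

Because $e^+$ and $e^-$ are unit vectors, $\sum_nw_n=0$. It remains to choose $\lambda$ so that the $J_n$ become equal, in the sense that

$$\lim_{\epsilon\to0}\ \lim_{T\to\infty}\ \sum_nw_nJ_n=0. \tag{16}$$

Equations (8), (15), and (16) then give $\mathcal E(\Psi)\ge d\,g(\nu_\lambda)$. Equality requires

$$\lim_{\epsilon\to0}\int_0^\infty\mathrm d\tau\ \mathbb E\,\Theta=0, \tag{17}$$

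and Appendix B shows that any product state satisfying Eq. (17) has the form (5).

### C. Identically prepared particles

**Result 1.** *Let $\sigma$ be any density operator on $L_2(\mathbb R^d)$, and let $\rho=\sigma^{\otimes N}$. Then*

$$S(\rho_R)\ge d\,g(\nu_0),\qquad\nu_0^2=\frac{N\sum_nm_n^2}{(\sum_nm_n)^2}. \tag{18}$$

*If the masses are all equal, equality holds exactly for the pure Gaussian states. Otherwise it holds exactly for the pure states $\psi(x)\propto\exp(-x^TGx+v\cdot x)$ with real $G>0$ and $v\in\mathbb C^d$.*

Take $\lambda_n=1$ for all $n$, so that $\nu_\lambda=\nu_0$. Let $\sigma=\sum_kq_k|\psi_k\rangle\langle\psi_k|$ be a spectral decomposition with $q_k>0$. By concavity, $S(\rho_R)$ is at least the average of $\mathcal E(\psi_{k_1}\otimes\dots\otimes\psi_{k_N})$ with weights $q_{k_1}\cdots q_{k_N}$.

We average Eq. (15) with these weights. Each $\mathcal M_n$ is replaced by the same function $\mathcal M=\sum_kq_k\mathcal M^{(k)}$, which still obeys Eq. (7) by dominated convergence. The integral from $\epsilon$ to $T$ is then common to all particles and cancels, leaving

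$$\sum_nw_nJ_n=\frac12\sum_nw_n\Big(\int_{\epsilon\mu_n}^{\epsilon}+\int_T^{T+\epsilon\mu_n}\Big)\mathrm ds\,\mathcal M(s).$$

The second integral is at most $d\epsilon/T$. The first is at most $\log(1/\mu_n)\sup_{s\le\epsilon}s\mathcal M(s)$, which vanishes with $\epsilon$. Thus Eq. (16) holds. Equation (8) survives the averaging by Fatou's lemma, and Eq. (18) follows.

If equality holds, every product in the decomposition satisfies Eq. (17), so every $\psi_k$ is Gaussian. Two Gaussian wave functions are never orthogonal, and hence $\sigma$ is pure. For the factors in Eq. (5) to coincide, $\mu_nQ$ must be independent of $n$. This forces $Q=0$ unless all the masses are equal. Conversely, the listed states attain the bound by Sec. II B.

Result 1 does not follow from the covariance matrix of the state. Take a real wave function in one dimension with $2\Delta x\,\Delta p=k$. The covariance matrix of $\psi^{\otimes N}$ is $k$ times that of a state (3) with equal widths. The latter is locally equivalent to vacuum modes together with a two-mode squeezed vacuum of symplectic eigenvalue $\nu_0$. The Gaussian state with the same covariance matrix as $\psi^{\otimes N}$ is therefore separable once $k\ge\nu_0+\sqrt{\nu_0^2-1}$.

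For two particles this threshold is below $1+\sqrt2$. Already for the first excited oscillator state, where $k=3$, the bound of Ref. [12] is zero for every pair of masses. Equation (18) is positive whenever $m_1\ne m_2$.

### D. Differently prepared particles

When the states differ, the masses alone force no entanglement, since $\nu_\lambda=1$ for $\lambda\propto\mu$. A sharp bound is restored by one number per particle, the differential entropy of its position,

$$h_n=-\int\mathrm dx\,|\psi_n|^2\log|\psi_n|^2 .$$

**Result 2.** *Let $\Psi=\psi_1\otimes\dots\otimes\psi_N$, where each position distribution has a finite second moment and finite entropy $h_n$. Then*

$$\mathcal E(\Psi)\ge d\,g(\nu_h),\qquad\nu_h^2=\Big(\sum_n\mu_n^2\,e^{2h_n/d}\Big)\Big(\sum_ne^{-2h_n/d}\Big). \tag{19}$$

*Equality holds exactly for the states (5) with $\lambda_n=e^{-2h_n/d}$. In particular, the bound is attained for all values of the masses and entropies.*

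We take $\lambda_n=e^{-2h_n/d}$ and use the relation of Guo, Shamai, and Verdú [22] between mutual information and estimation error. For a random vector with finite second moment, it states that

$$I_n(s):=\frac12\int_0^s\mathrm ds'\,\mathcal M_n(s')=h\Big(x_n+\frac{\zeta_n}{\sqrt s}\Big)+\frac d2\log\frac{s}{2\pi e}.$$

The entropy on the right tends to $h_n$ as $s\to\infty$. Indeed, it is at least $h_n$, because independent noise cannot lower the entropy. Its upper limit is at most $h_n$, because the second moments converge and the relative entropy to a fixed Gaussian is lower semicontinuous.

Since $h_n+\frac d2\log\lambda_n=0$, we obtain

$$J_n=\frac d2\log\frac{T}{2\pi e}-I_n(\epsilon\mu_n)+o(1)\qquad(T\to\infty).$$

The first term is independent of $n$, and $0\le I_n(s)\le\frac s2\operatorname{Var}x_n$. This proves Eq. (16) and hence Eq. (19). The cases of equality follow from Eq. (17) and Sec. II B.

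It is instructive to compare this with what classical information theory gives. For $d=1$, the entanglement is at least the mutual information between the measured values of $X$ and $r$. The inequality of Zamir and Feder [23] bounds this mutual information from below by $\log\nu_h$. Result 2 replaces $\log\nu_h$ by the optimal value $g(\nu_h)$. The latter is strictly larger for $\nu_h>1$, and the ratio of the two diverges as $\nu_h\to1$.

### E. Entanglement of mixed states

For mixed states $S(\rho_R)$ measures noise but not entanglement. We therefore consider the entanglement of formation $E_F$, the infimum of the average of $\mathcal E$ over all ensembles of pure states that realize $\rho$. The members of such an ensemble need not be products of one-particle states.

**Result 3.** *Let $\rho=\sigma_1\otimes\dots\otimes\sigma_N$, with each $S(\sigma_n)$ finite. If the $\sigma_n$ are identical, set $\nu=\nu_0$. Otherwise assume that their position distributions satisfy the conditions of Result 2, and set $\nu=\nu_h$. Then, with $t$ given by Eq. (12),*

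$$E_F(\rho)\ge d\,g(\nu)-t\,\max_nS(\sigma_n). \tag{20}$$

Choose $\lambda$ as before, and average Eq. (14) over an arbitrary ensemble for $\rho$. Given the outcome $z$, the conditional ensemble realizes the product state $\bigotimes_n\sigma_n'$, where $\sigma_n'$ is the state of particle $n$ after its measurement. We denote averages over this conditional ensemble by a bar. Concavity of the variance gives

$$\overline{\operatorname{Var}u_-}\le\sum_n(e_n^-)^2\operatorname{Var}_{\sigma_n'}u_n .$$

For $u_+$ we need a bound in the other direction. For a state with eigenvalues $p_j$, consider one quarter of the quantum Fisher information,

$$\mathcal F(A)=\operatorname{Var}A-\sum_{jk}\frac{2p_jp_k}{p_j+p_k}|A_{jk}|^2 .$$

It is convex in the state, additive for sums of one-particle observables in product states, and equal to the variance in pure states [24].

Evaluated on a purification, the subtracted sum is $[\![\,|A|^2/\cosh y\,]\!]$. This is at most $D(A)$, because $1/\cosh y\le\kappa(y)$. Let $D_n$ be the sum of $D$ over the components of $u_n$, evaluated on a purification of $\sigma_n'$. Then

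$$\overline{\operatorname{Var}u_+}\ge\sum_n(e_n^+)^2\big(\operatorname{Var}_{\sigma_n'}u_n-D_n\big).$$

Now apply Eq. (11), with $B=0$, to a purification of $\sigma_n$ after the initial measurement. That measurement does not increase the average entropy, by the argument for Eq. (6). We obtain $\frac12\int_0^T\mathrm d\tau\,\mathbb E\,D_n\le S(\sigma_n)$.

The averaged variance term in Eq. (14) is consequently at least

$$t\sum_nw_nJ_n-t\sum_n(e^+_n)^2S(\sigma_n),$$

with $J_n$ computed from the position distribution of $\sigma_n$. Equation (16) holds as in Secs. III C and III D. Together with Eq. (8), Fatou's lemma, and $\sum_n(e_n^+)^2=1$, it gives Eq. (20).

## IV. Discussion and outlook

We have found the least entropy that remains when independently prepared particles are described without an external frame for position and velocity. For identical preparations it depends on the masses only through

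$$\nu_0^2=1+(\Delta m/\bar m)^2,$$

where $\bar m$ and $\Delta m$ are the mean and standard deviation of the masses. No choice of wave function and no expenditure of energy can lower it. Two consequences concern the observations made in Ref. [3].

First, equal masses are the only ones for which identically prepared particles can have a pure relational state, and the least entropy grows strictly with $\Delta m/\bar m$. This extends the first observation of Ref. [3] to all $N$, all $d$, and all preparations, provided the preparation is optimized.

For a fixed non-Gaussian wave function, equal masses need not be best. Take two particles on a line, each in the state $K^{-1/2}\sum_{k=1}^K\phi(x-2^k)$, with $\phi$ real, smooth, normalized, and supported in $[-\frac14,\frac14]$.

- For equal masses, $X$ and $r$ each reveal whether the particles occupy different packets, and if so which pair. Hence $\mathcal E\ge(1-1/K)\log(K^2/2)$.
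- For $\mu_2=2^{-K-2}$, $X$ lies within $\frac12$ of the center of the packet occupied by particle 1. Dephasing $\rho_{CM}$ in this label cannot lower its entropy. Each resulting block has position variance at most $\frac14$ and momentum variance $2\|\phi'\|^2$. Since Gaussian states maximize the entropy at given variances, $\mathcal E\le\log K+g(\sqrt2\,\|\phi'\|)$.

For large $K$ the unequal masses give less entanglement.

Second, a large mass alone does not make a reference particle noiseless. As $m_1\to\infty$, the minimum in Eq. (1) rises to $d\,g(\sqrt N)$. This is about $0.55$ nats per dimension for two particles, and it grows as $\frac d2\log N$. For different preparations the same limit gives

$$\nu_h^2\to1+\sum_{n\ge2}e^{2(h_1-h_n)/d}.$$

A heavy particle can thus yield a nearly pure relational state only if its entropic width $e^{h_1/d}$ is small compared with that of every particle it describes. At finite masses, $\nu_h=1$ exactly when $m_ne^{2h_n/d}$ is independent of $n$, which is the entropic form of the condition in Ref. [8].

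Some questions remain. We do not claim that Eq. (20) is sharp for mixed states, and for Gaussian ones the exact value is given in Ref. [12]. We have not determined the least value of $S(\rho_R)$ at a prescribed nonzero $S(\sigma)$. Finally, our argument uses the linearity of the center of mass in the particle positions, so an extension to the Poincaré group will need a further idea.

## Appendix A: Entanglement under continuous measurement

Here we prove Eq. (11). Define

$$\Phi(\tau,\theta)=\exp\Big(\tfrac12\sum_i\theta_iO_i-\tfrac\tau4\sum_iO_i^2\Big)\Phi .$$

Let $\varrho$ be its unnormalized reduced state on the first factor, and let $P=\operatorname{tr}\varrho$. By the moment assumption, $\varrho$ is smooth in trace norm for $\tau\ge0$.

Substituting $\theta=\tau z$ in the Kraus operators shows that $\mathbb E\,F=\langle PF\rangle_\tau$ for any function $F$ of the normalized state. Here $\langle\cdot\rangle_\tau$ is the average over a centered Gaussian vector $\theta$ with covariance $\tau\mathbb I$. With $\mathcal L=\partial_\tau+\frac12\nabla_\theta^2$, differentiation gives

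$$\partial_i\varrho=\tfrac12\{A_i,\varrho\}+\operatorname{tr}_2\big(B_i|\Phi(\tau,\theta)\rangle\langle\Phi(\tau,\theta)|\big),\qquad\mathcal L\varrho=-\tfrac18\sum_i[A_i,[A_i,\varrho]]. \tag{A1}$$

Commutators with $B_i$ drop out under the partial trace. In particular, $\partial_iP=P\langle O_i\rangle$ and $\mathcal LP=0$.

To avoid differentiating the entropy at small eigenvalues, put $\varphi(p)=p/(p+\eta)$ for $\eta>0$, and define $F_\eta=\operatorname{tr}\varphi(\varrho)-\varphi(P)$. Then $F_\eta$ is smooth and nonnegative, and

$$\int_0^\infty\mathrm d\eta\,F_\eta=\sum_jp_j\log\frac P{p_j}=P\,\mathcal E, \tag{A2}$$

where $p_j=Ps_j^2$ are the eigenvalues of $\varrho$. Introduce

$$C_\eta(p,q)=-\frac{\varphi'(p)-\varphi'(q)}{p-q}=\frac{\eta\,(p+q+2\eta)}{(p+\eta)^2(q+\eta)^2}.$$

We differentiate the resolvent $(\varrho+\eta)^{-1}$ twice and use Eq. (A1). In an eigenbasis of $\varrho$, this gives

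$$\mathcal L\operatorname{tr}\varphi(\varrho)=-\frac12\sum_{i,j,k}C_\eta(p_j,p_k)\Big[|(\partial_i\varrho)_{jk}|^2-\tfrac14(p_j-p_k)^2|(A_i)_{jk}|^2\Big].$$

For the moment the matrix elements are taken without subtracting the means. Suppressing the index $i$, we have

$$(\partial\varrho)_{jk}=\tfrac12(p_j+p_k)A_{jk}+\sqrt{p_jp_k}\,B_{jk}.$$

The square bracket therefore vanishes if $p_jp_k=0$. Otherwise it equals

$$p_jp_k\big(|A_{jk}|^2+|B_{jk}|^2+2\cosh y_{jk}\operatorname{Re}A_{jk}\bar B_{jk}\big).$$

Similarly, $\mathcal L\varphi(P)=-\frac12C_\eta(P,P)P^2\sum_i\langle O_i\rangle^2$. We now integrate over $\eta$, using

$$\int_0^\infty\mathrm d\eta\,C_\eta(p_j,p_k)=\frac{\log p_j-\log p_k}{p_j-p_k}=\frac{\kappa(y_{jk})}{\sqrt{p_jp_k}} .$$

The contribution of $\varphi(P)$ subtracts $\langle O_i\rangle^2$ from the terms with $j=k$, which is exactly the effect of subtracting the means from $A_i$ and $B_i$. Hence

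$$\int_0^\infty\mathrm d\eta\,\mathcal LF_\eta=-\frac P2\sum_iD(O_i). \tag{A3}$$

It remains to integrate over $\tau$. Let $W=P\,(1+\sum_i\langle A_i^2+B_i^2\rangle)$. The measurement commutes with every $A_i$ and $B_i$, so $\langle W\rangle_\tau$ is finite and independent of $\tau$. The expressions above bound $\int\mathrm d\eta\,|\mathcal LF_\eta|$ by a constant times $W$. For fixed $\eta$ they bound $F_\eta$, $|\nabla F_\eta|$, and $|\mathcal LF_\eta|$ by a constant times $W/\eta$, since $\varphi'\le1/\eta$ and $C_\eta(p,q)\le\eta^{-1}(\log p-\log q)/(p-q)$.

We may thus apply Dynkin's formula for Brownian motion to $F_\eta$ multiplied by a smooth cutoff in $\theta$, and remove the cutoff by dominated convergence. The result is

$$\langle F_\eta\rangle_T=F_\eta(0,0)+\int_0^T\mathrm d\tau\,\langle\mathcal LF_\eta\rangle_\tau .$$

Integrating over $\eta$ with Eqs. (A2) and (A3) gives Eq. (11).

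## Appendix B: States that attain the bound

Suppose that a product state $\Psi$ satisfies Eq. (17). We show that it has the form (5).

*A condition on the center of mass state.* For an observable $O=A+B$ and a state $\Phi$, define

$$\Delta(O)=\tfrac12\operatorname{tr}_R\{O-\langle O\rangle,|\Phi\rangle\langle\Phi|\}.$$

Its matrix elements between Schmidt vectors are $s_js_k(\cosh y_{jk}\,A_{jk}+B_{jk})$. Since $s_js_k\cosh y_{jk}\le1$, its Hilbert–Schmidt norm satisfies

$$\|\Delta(O)\|_2^2\le[\![\,|\cosh y\,A+B|^2/\cosh y\,]\!]+L_A .$$

For a component of $u(e^l)$ with $l\ge3$, the right side is at most $D(O)$, and hence at most $\Theta$.

For a component of $u(b-ca)$, we return to the notation of Eq. (13) and write

$$B-c\cosh y\,A=\tfrac12(1-c\cosh y)(A+B)-\tfrac12(1+c\cosh y)(A-B).$$

There is a constant $C$, depending only on $\nu$, such that

$$\frac{(1\mp c\cosh y)^2}{\cosh y}\le C\,(\kappa\mp t)(1\mp c\cosh y).$$

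For $c=0$ this is the inequality $1/\cosh y\le\kappa$. For $c>0$, the function $(1\mp c\cosh y)/[(\kappa\mp t)\cosh y]$ is continuous, because the zeros at $\pm y_0$ are simple, and it tends to $c/t$ at infinity. The remaining term $c^2L_A$ is controlled by the last term of Eq. (13).

The vectors $b-ca,e^3,\dots,e^N$ span the orthogonal complement of $a$. For every $e\perp a$, each component of $u(e)$ therefore satisfies $\|\Delta(u(e))\|_2^2\le C_e\Theta$.

Both $\Delta$ and the strictly positive outcome density are continuous in $\ell$ and $z$ when all $\ell_n>0$. By Fatou's lemma, Eq. (17) implies that $\Delta(u(e))=0$ at $\ell=\tau\lambda$, for every $\tau>0$ and every outcome. We take $\tau=1$ and put $\Phi_\theta\propto e^{\theta\cdot u/2-|u|^2/4}\Psi$. The conclusion is that

$$\Delta(u(e))=0\ \text{ in the state }\Phi_\theta,\quad\text{for all }\theta\in\mathbb R^{Nd}\text{ and all }e\perp a. \tag{B1}$$

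*The moduli.* Equation (B1) makes $u(e)$ uncorrelated with functions of $X$, and in particular with $u(a)$. Let $\Sigma_n(\theta_n)$ be the covariance matrix of $u_n$ in the product state $\Phi_\theta$. Then $\sum_na_ne_n\Sigma_n(\theta_n)=0$ for every $e\perp a$.

All $a_n$ are positive, so $\Sigma_n(\theta_n)=\Sigma_m(\theta_m)$ for all $n$, $m$, and $\theta$. These matrices are therefore constant and equal. Since $\Sigma_n$ is the Hessian of the cumulant generating function of $u_n$ in $\Phi_0$, the $u_n$ are Gaussian with a common covariance matrix. Removing the factor $e^{-|u|^2/4}$ gives the moduli in Eq. (5), with $G>0$ by normalizability.

*The phases.* Let $\xi=\xi(X,r)$ collect the components of $u$ orthogonal to $a$, and let $q(\xi)>0$ be their density in $\Phi_0$. The map $\xi$ is linear, and it is invertible in $r$ at fixed $X$.

Consider the tilts $e^{\vartheta\cdot\xi/2}\Phi_0$. The derivative of the normalized center of mass state with respect to $\vartheta$ is $\Delta(\xi)$, which vanishes by Eq. (B1). With $\bar X=(X+X')/2$, it follows that

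$$\int\mathrm dr\,e^{\vartheta\cdot\xi(\bar X,r)}\,\Phi_0(X,r)\overline{\Phi_0(X',r)}=\rho_{CM}(X,X')\int\mathrm d\xi\,e^{\vartheta\cdot\xi}q(\xi).$$

For almost every $(X,X')$ this holds for all rational $\vartheta$, and hence for all $\vartheta$. By uniqueness of the Laplace transform, $\Phi_0(X,r)\overline{\Phi_0(X',r)}$ is a positive constant times $\rho_{CM}(X,X')\,q(\xi(\bar X,r))$. Its phase is thus independent of $r$. Since $\Phi_0\neq0$ almost everywhere, the phase $\omega=\Psi/|\Psi|$ is a function of $X$ times a function of $r$.

By Eq. (2), the function $\chi=\omega\,e^{-\sum_n\mu_n|x_n|^2}=\prod_n\chi_n(x_n)$ now factorizes in both partitions, and we finish with the usual Darmois–Skitovich argument. The Laplace transform $\prod_n\hat\chi_n(k_n)$ is entire. It is the product of a function of $\sum_nk_n$ and a function invariant under the shifts $k_n\mapsto k_n+\mu_nv$.

Near a point where the transform does not vanish, differentiate its logarithm once along such a shift and once along a direction that preserves $\sum_nk_n$. The result is zero, so

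$$\mu_n\operatorname{Hess}\log\hat\chi_n(k_n)=\mu_m\operatorname{Hess}\log\hat\chi_m(k_m).$$

The two sides depend on different variables, and hence equal a constant symmetric matrix $H$. Square integrability of the Fourier transform of $\chi_n$ gives $\operatorname{Re}H>0$. Thus $\chi_n\propto\exp(-\frac12\mu_nx^TH^{-1}x+\text{linear terms})$. Its phase is that of Eq. (5), with $Q=\frac12\operatorname{Im}H^{-1}$.

## References

[1] Y. Aharonov and T. Kaufherr, Phys. Rev. D **30**, 368 (1984).

[2] S. D. Bartlett, T. Rudolph, and R. W. Spekkens, Rev. Mod. Phys. **79**, 555 (2007).

[3] A. R. H. Smith, M. Piani, and R. B. Mann, Phys. Rev. A **94**, 012333 (2016), arXiv:1602.07696.

[4] R. M. Angelo, N. Brunner, S. Popescu, A. J. Short, and P. Skrzypczyk, J. Phys. A **44**, 145304 (2011).

[5] A. R. H. Smith, "Communicating without shared reference frames," arXiv:1812.08053.

[6] F. Giacomini, E. Castro-Ruiz, and Č. Brukner, Nat. Commun. **10**, 494 (2019).

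[7] "A unified algebraic framework for quantum reference frames," arXiv:2612.27338; "Quantum physics relative to a single particle," arXiv:2612.27437.

[8] L. S. Schulman, Phys. Rev. Lett. **92**, 210404 (2004); N. L. Harshman and G. Hutton, arXiv:0710.5776.

[9] J. Cuesta, "A stable quantum Darmois-Skitovich theorem," arXiv:1902.05298.

[10] R. König and G. Smith, IEEE Trans. Inf. Theory **60**, 1536 (2014); G. De Palma, A. Mari, and V. Giovannetti, Nat. Photonics **8**, 958 (2014).

[11] OpenAI, "The entropy photon-number inequality," preprint (2026), github.com/openai/math.

[12] Y. Gao and G. Adesso, "Entanglement cost and classical capacity of multimode Gaussian states and channels," arXiv:2611.22915.

[13] G. Giedke, M. M. Wolf, O. Krüger, R. F. Werner, and J. I. Cirac, Phys. Rev. Lett. **91**, 107901 (2003).

[14] G. Adesso, "Optimality of Gaussian entanglement of formation," arXiv:2608.01909.

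[15] A. J. Stam, Inf. Control **2**, 101 (1959).

[16] S. Verdú and D. Guo, IEEE Trans. Inf. Theory **52**, 2165 (2006).

[17] K. Jacobs and D. A. Steck, Contemp. Phys. **47**, 279 (2006).

[18] R. Eldan, Geom. Funct. Anal. **23**, 532 (2013).

[19] A. Wehrl, Rev. Mod. Phys. **50**, 221 (1978).

[20] C. Weedbrook *et al.*, Rev. Mod. Phys. **84**, 621 (2012).

[21] T. Vovk and H. Pichler, "Entanglement-optimal trajectories of many-body quantum Markov processes," arXiv:2111.12048.

[22] D. Guo, S. Shamai, and S. Verdú, IEEE Trans. Inf. Theory **51**, 1261 (2005).

[23] R. Zamir and M. Feder, IEEE Trans. Inf. Theory **39**, 1723 (1993).

[24] G. Tóth and I. Apellaniz, J. Phys. A **47**, 424006 (2014).
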